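# Excision by adjoining one module

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tamme proved that every localizing invariant sends a pullback square of ring spectra with a Tor-unital side $A\to A'$ to a cartesian square. This contains Suslin's excision theorem. We give a one-page proof. Adjoining the single module $I=\operatorname{fib}(A\to A')$ to $\operatorname{Perf}(A)$ factors the square into two squares, one with equivalent quotients and one with equivalent kernels. Both equivalences are checked with Verdier's calculus of fractions. The same argument proves Tamme's theorem on excisive squares of stable $\infty$-categories.

## 1. Introduction

An exact functor of small stable $\infty$-categories is a *Morita equivalence* if it becomes an equivalence after idempotent completion. A sequence $\mathcal N\to\mathcal C\to\mathcal D$ is *exact* if the composite is zero, the first functor is fully faithful, and $\mathcal C/\mathcal N\to\mathcal D$ is a Morita equivalence.

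A *localizing invariant* is a functor $E$ from small stable $\infty$-categories to a stable $\infty$-category that sends exact sequences to fibre sequences. We assume nothing about filtered colimits, so these are the weakly localizing invariants of [T]. Non-connective $K$-theory is an example [BGT, §9]. For a ring spectrum $R$, write $E(R)=E(\operatorname{Perf}(R))$.

**Theorem A** (Tamme [T, Theorems 2 and 28]). *Let*

$$\begin{array}{ccc}A&\longrightarrow&A'\\ \downarrow&&\downarrow\\ B&\longrightarrow&B'\end{array}$$

*be a pullback square of $E_1$-ring spectra. Suppose that $A\to A'$ is Tor-unital, meaning that the multiplication $A'\otimes_AA'\to A'$ is an equivalence. Then every localizing invariant sends the square to a cartesian square.*

**Theorem B** (Tamme [T, Theorem 18]). *Let*

$$\begin{array}{ccc}\mathcal A&\xrightarrow{\ p\ }&\mathcal A'\\ {\scriptstyle f}\downarrow\ &&\ \downarrow{\scriptstyle g}\\ \mathcal B&\xrightarrow{\ q\ }&\mathcal B'\end{array}$$

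*be a commutative square of small stable $\infty$-categories. Suppose that it is excisive: it becomes a pullback after applying $\operatorname{Ind}$, and $\operatorname{Ind}(q)$ has a fully faithful right adjoint. Then every localizing invariant sends it to a cartesian square.*

Suslin's theorem is a special case of Theorem A. Let $I$ be a two-sided ideal in a discrete ring $B$, with $\operatorname{Tor}^{\mathbf Z\ltimes I}_i(\mathbf Z,\mathbf Z)=0$ for $i>0$. Taking $A=\mathbf Z\ltimes I$, $A'=\mathbf Z$ and $B'=B/I$ gives $K(\mathbf Z\ltimes I,I)\simeq K(B,I)$.

### Previous proofs

Suslin–Wodzicki [SW] and Suslin [S] treat the $K$-theory of discrete rings, using the plus construction and the homology of affine groups. I know of three routes to Theorem A in general.

1. **Tamme [T]** proves derived Milnor patching and embeds the category of $A$-modules in a lax pullback. He identifies the quotient, shows that the lax pullback is compactly generated, and applies the Thomason–Neeman localization theorem. He then splits $E$ of the lax pullback and identifies the resulting maps.

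2. **Land–Tamme [LT]** treat arbitrary pullbacks of ring spectra. They also use the lax pullback and its splitting. They show that its quotient by $\operatorname{Perf}(A)$ is the category of perfect modules over a new ring spectrum, and identify the underlying spectrum with $A'\otimes_AB$. Theorem A follows from their Corollary 1.4. Bachmann–Khan–Ravi–Sosnilo [BKRS] extend this method to categories.

3. **Efimov [E]** extends every localizing invariant to dualizable presentable categories. Theorem B then follows quickly, because $\operatorname{Ind}(p)$ and $\operatorname{Ind}(q)$ have equivalent kernels. See [H, Corollary 13], and [KNP], [MN] for expositions of this theory. Here the work lies in the extension theorem, which uses the structure theory of dualizable categories, the construction and exactness of continuous Calkin categories, and an Eilenberg swindle.

### What is new

The contribution of this note is the proof. Let $I$ and $J$ be the fibres of $A\to A'$ and $B\to B'$, and let $\langle-\rangle$ denote the thick subcategory generated by a set of objects. We factor the square of Theorem A as

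$$\begin{array}{ccccc}\operatorname{Perf}(A)&\hookrightarrow&\langle A,I\rangle&\longrightarrow&\operatorname{Perf}(A')\\ \downarrow&&\downarrow&&\downarrow\\ \operatorname{Perf}(B)&\hookrightarrow&\langle B,J\rangle&\longrightarrow&\operatorname{Perf}(B').\end{array}\tag{$*$}$$

The two inclusions on the left have the same quotient. The two functors on the right are quotient functors with the same kernel. Each of these assertions is a check on one generator.

The proof needs no lax pullback, patching theorem, Thomason–Neeman theorem, auxiliary ring spectrum, dualizable category or swindle. Its inputs are the formula for morphisms in a Verdier quotient and the fact that every module is a filtered colimit of perfect ones. To my knowledge, the argument through $(*)$ has not appeared before. It does not give the more general theorem of Land–Tamme.

Two ideas are borrowed from Efimov's approach: comparing kernels, and dividing by the perfect modules. Indeed, $\langle A,I\rangle/\operatorname{Perf}(A)$ is a one-generator piece of the Calkin category of $A$. The point is that this piece is enough. The tensor calculation in Step 1 below is close to [T, Lemma 23], but no result of [T] is used.

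Section 3 proves Theorem A, and Section 4 proves Theorem B by the same method. The appendix proves Tamme's patching theorem and his exact sequence of categories, which neither proof needs.

## 2. Verdier quotients

Modules are left modules and tensor products are derived. We write $[x,y]$ for the graded group $\pi_*\operatorname{map}(x,y)$, and $y/x$ for the cofibre of a map $x\to y$. The thick subcategory generated by a set of modules or ind-objects is essentially small, so $E$ can be applied to it. Taking $\mathcal N=0$ in the definition shows that $E$ inverts Morita equivalences.

We use three standard facts.

**(C)** Perfect modules are compact, and every module is a filtered colimit of perfect modules [L, Proposition 7.2.4.2].

**(G)** An exact functor is a Morita equivalence if it sends a set of thick generators to a set of thick generators and is bijective on $[x,y]$ for all $x,y$ in the first set. This follows from the five lemma.

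**(V)** For a thick subcategory $\mathcal N\subseteq\mathcal C$, the homotopy category of $\mathcal C/\mathcal N$ is the classical Verdier quotient [BGT, Proposition 5.14]. Hence, by the calculus of fractions [V, Chapter II, §2],

$$[x,y]_{\mathcal C/\mathcal N}=\operatorname*{colim}_{x'\to x}\,[x',y]_{\mathcal C}.$$

This is a filtered colimit over the maps $x'\to x$ in the homotopy category whose cofibre lies in $\mathcal N$.

**Lemma.** *Let $(y_\alpha)$ be a filtered diagram in $\mathcal C$ with $\operatorname{colim}_\alpha[n,y_\alpha]_{\mathcal C}=0$ for all $n\in\mathcal N$. Then for every $x\in\mathcal C$, the canonical map*

$$\operatorname*{colim}_\alpha\,[x,y_\alpha]_{\mathcal C}\longrightarrow\operatorname*{colim}_\alpha\,[x,y_\alpha]_{\mathcal C/\mathcal N}$$

*is bijective.*

*Proof.* The functor $H=\operatorname{colim}_\alpha[-,y_\alpha]_{\mathcal C}$ is cohomological and vanishes on $\mathcal N$, so it inverts each map $x'\to x$ in (V). Interchanging colimits identifies the target with $\operatorname{colim}_{x'\to x}H(x')=H(x)$. ∎

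## 3. Proof of Theorem A

Put $I=\operatorname{fib}(A\to A')$, $J=\operatorname{fib}(B\to B')$ and $f=B\otimes_A-$.

The multiplication $A'\otimes_AA'\to A'$ has a section $A'\otimes_AA\to A'\otimes_AA'$ with fibre $A'\otimes_AI$. So Tor-unitality says exactly that $A'\otimes_AI=0$. By adjunction,

$$[I,M]_A=0\quad\text{for every $A'$-module }M.\tag{1}$$

**Step 1. Base change preserves maps out of $I$.** The given square is a pullback of $A$-bimodules. Tensoring it with an $A$-module $X$ gives

$$\operatorname{fib}(X\to B\otimes_AX)\simeq\operatorname{fib}(A'\otimes_AX\to B'\otimes_AX).\tag{2}$$

The right side is an $A'$-module, so (1) gives $[I,X]_A\cong[I,B\otimes_AX]_A$. Equivalently, $f$ induces a bijection

$$[I,X]_A\xrightarrow{\ \cong\ }[fI,fX]_B\quad\text{for every $A$-module }X.\tag{3}$$

Now take $X=I$ in (2). Both $A'\otimes_AI$ and $B'\otimes_AI=B'\otimes_{A'}(A'\otimes_AI)$ vanish, so the unit $I\to fI$ is an equivalence. The map $I\to J$ is an equivalence because the square is a pullback, and it factors as this unit followed by a $B$-linear map $fI\to J$. Hence $fI\simeq J$. In particular $B'\otimes_BJ\simeq B'\otimes_AI=0$, so $B\to B'$ is also Tor-unital.

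Extension of scalars therefore restricts to the commutative diagram $(*)$, whose outer rectangle is the square in question. It suffices to show that $E$ makes both halves cartesian.

**Step 2. The right square.** We claim that

$$\langle I\rangle\longrightarrow\langle A,I\rangle\xrightarrow{\ p\ }\operatorname{Perf}(A'),\qquad p=A'\otimes_A-,$$

is exact. The functor $p$ kills $I$, and it sends the generator $A$ of $\mathcal Q=\langle A,I\rangle/\langle I\rangle$ to the generator $A'$. The module $A'=A/I$ lies in $\langle A,I\rangle$, and $A\to A'$ is an equivalence in $\mathcal Q$. By (G), it remains to show that the second of the maps

$$[A,A']_A\longrightarrow[A,A']_{\mathcal Q}\xrightarrow{\ p\ }[pA,pA']_{A'}$$

is bijective. The first map is bijective by (1) and the Lemma, applied to the constant diagram $A'$. The composite is bijective by adjunction, since the counit $pA'\to A'$ is an equivalence. This proves the claim.

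Since $B\to B'$ is Tor-unital, $\langle J\rangle\to\langle B,J\rangle\to\operatorname{Perf}(B')$ is exact as well. By (G) and (3) with $X=I$, the functor $f\colon\langle I\rangle\to\langle J\rangle$ is a Morita equivalence. So $E$ of the right square induces an equivalence on horizontal fibres, and is cartesian.

**Step 3. The left square.** Put $\mathcal C_A=\langle A,I\rangle/\operatorname{Perf}(A)$ and $\mathcal C_B=\langle B,J\rangle/\operatorname{Perf}(B)$. These are generated by $I$ and by $fI\simeq J$.

Write $I=\operatorname{colim}_\alpha P_\alpha$ as a filtered colimit of perfect modules. The modules $I/P_\alpha$ lie in $\langle A,I\rangle$ and have colimit zero. Thus $\operatorname{colim}_\alpha[P,I/P_\alpha]_A=0$ for every perfect $P$, and the Lemma applies. Moreover, each map $I\to I/P_\alpha$ is an equivalence in $\mathcal C_A$. The same holds over $B$ for the modules $f(I/P_\alpha)$, since $f$ preserves colimits and perfect modules. We obtain a commutative square

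$$\begin{array}{ccc}\operatorname{colim}_\alpha[I,I/P_\alpha]_A&\xrightarrow{\ \cong\ }&[I,I]_{\mathcal C_A}\\ {\scriptstyle f}\downarrow\ &&\ \downarrow{\scriptstyle f}\\ \operatorname{colim}_\alpha[fI,f(I/P_\alpha)]_B&\xrightarrow{\ \cong\ }&[fI,fI]_{\mathcal C_B}.\end{array}$$

The left map is bijective by (3), so the right map is too. By (G), $\mathcal C_A\to\mathcal C_B$ is a Morita equivalence. So $E$ of the left square of $(*)$ induces an equivalence on horizontal cofibres, and is cartesian. ∎

**Remark.** The modules $P_\alpha$ need not be killed by $A'\otimes_A-$. This is why the proof works even when the kernel of that functor contains no nonzero perfect module, as in Keller's example [K].

## 4. Proof of Theorem B

We repeat the three steps with a set $S$ in place of $I$. We may assume that the four categories are idempotent complete, since completion changes neither $E$ nor $\operatorname{Ind}$. We use the letters $f,g,p,q$ also for the functors on ind-categories, and write $q_*$ for the right adjoint of $q$.

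**Step 1.** By hypothesis, an object of $\operatorname{Ind}\mathcal A$ is a pair $(x',y)\in\operatorname{Ind}\mathcal A'\times\operatorname{Ind}\mathcal B$ with an equivalence $gx'\simeq qy$, and

$$\operatorname{map}(z,x)=\operatorname{map}(pz,px)\times_{\operatorname{map}(qfz,\,qfx)}\operatorname{map}(fz,fx).\tag{4}$$

If $ps=0$, then $qfs\simeq gps=0$. For such $s$, formula (4) shows that $f$ induces a bijection

$$[s,x]\xrightarrow{\ \cong\ }[fs,fx]\quad\text{for all }x\in\operatorname{Ind}\mathcal A.\tag{5}$$

Define $p_*x'=(x',q_*gx')$, using the counit equivalence $qq_*\simeq\mathrm{id}$. For $x=p_*x'$, the second leg of the pullback (4) is an equivalence. Hence $\operatorname{map}(z,p_*x')\simeq\operatorname{map}(pz,x')$. So $p_*$ is right adjoint to $p$, with invertible counit.

Let $S\subseteq\operatorname{Ind}\mathcal A$ consist of the objects

$$\operatorname{fib}(a\to p_*pa)\quad(a\in\mathcal A)\qquad\text{and}\qquad\bigl(0,\operatorname{fib}(b\to q_*qb)\bigr)\quad(b\in\mathcal B).$$

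The latter are well defined because $q$ kills $\operatorname{fib}(b\to q_*qb)$. We have $pS=0$ and $qfS=0$, so the square factors as

$$\begin{array}{ccccc}\mathcal A&\hookrightarrow&\langle\mathcal A,S\rangle&\xrightarrow{\ p\ }&\mathcal A'\\ \downarrow&&\downarrow&&\downarrow\\ \mathcal B&\hookrightarrow&\langle\mathcal B,fS\rangle&\xrightarrow{\ q\ }&\mathcal B'.\end{array}$$

**Step 2.** The quotient $\mathcal Q=\langle\mathcal A,S\rangle/\langle S\rangle$ is generated by $\mathcal A$. For $c\in\mathcal A$, the object $p_*pc$ lies in $\langle\mathcal A,S\rangle$ and is equivalent to $c$ in $\mathcal Q$. It satisfies $[s,p_*pc]=0$ for $s\in S$. The Lemma, for a constant diagram, shows that $p$ induces bijections

$$[a,c]_{\mathcal Q}\cong[a,p_*pc]\cong[pa,pc]\qquad(a,c\in\mathcal A).$$

Given $a'\in\mathcal A'$, write $p_*a'$ as a filtered colimit of objects $a_\alpha\in\mathcal A$. Then $a'\simeq\operatorname{colim}_\alpha pa_\alpha$, so by compactness $a'$ is a retract of some $pa_\alpha$. By (G), the sequence $\langle S\rangle\to\langle\mathcal A,S\rangle\to\mathcal A'$ is exact.

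The set $fS$ is killed by $q$ and contains every $\operatorname{fib}(b\to q_*qb)$. So the same argument shows that $\langle fS\rangle\to\langle\mathcal B,fS\rangle\to\mathcal B'$ is exact. By (5) and (G), $\langle S\rangle\to\langle fS\rangle$ is a Morita equivalence. Thus $E$ makes the right square cartesian.

**Step 3.** Let $s,t\in S$, and write $t$ as a filtered colimit of objects $a_\alpha\in\mathcal A$. The diagrams $(t/a_\alpha)$ and $(f(t/a_\alpha))$ have colimit zero, and the objects of $\mathcal A$ and $\mathcal B$ are compact. By the Lemma and (5), $f$ induces a bijection

$$[s,t]_{\langle\mathcal A,S\rangle/\mathcal A}\cong\operatorname*{colim}_\alpha\,[s,t/a_\alpha]\cong\operatorname*{colim}_\alpha\,[fs,f(t/a_\alpha)]\cong[fs,ft]_{\langle\mathcal B,fS\rangle/\mathcal B}.$$

The two quotients are generated by $S$ and $fS$, so $f$ induces a Morita equivalence between them by (G). Thus $E$ makes the left square cartesian. ∎

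## Appendix. Tamme's structural statements

Tamme's route passes through two statements that do not mention $E$. They were not used above. We prove them so that all the main results of [T] are covered.

**Proposition 1** ([T, Theorems 26 and 28]). *Under the hypotheses of Theorem A, extension of scalars is an equivalence*

$$F\colon\operatorname{LMod}(A)\to\operatorname{LMod}(A')\times_{\operatorname{LMod}(B')}\operatorname{LMod}(B),$$

*and the square of categories of perfect modules is excisive.*

*Proof.* By Step 1 of §3, $B'\otimes_BB'\simeq B'$. Hence $B'\otimes_BN\simeq N$ for every $B'$-module $N$, so restriction from $B'$ to $B$ is fully faithful. It remains to show that $F$ is an equivalence.

As in [T], we use its right adjoint $G(M,N)=M\times_{B'\otimes_BN}N$. The unit is an equivalence by (2), so it suffices to show that $G$ detects zero objects.

Suppose $G(M,N)=0$. Since $FI=(0,J)$, we have $[J,N]_B=[I,G(M,N)]_A=0$. So $N\simeq\operatorname{map}_B(B',N)$ is restricted from a $B'$-module, and $N\to B'\otimes_BN$ is an equivalence. Therefore $M\simeq G(M,N)=0$, and $N\simeq B'\otimes_BN\simeq B'\otimes_{A'}M=0$. ∎

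**Proposition 2** ([T, Theorem 15]). *For an excisive square, let $\mathcal L$ be the lax pullback, whose objects are triples $(a',b,u\colon ga'\to qb)$ with $a'\in\mathcal A'$ and $b\in\mathcal B$. Put $i(a)=(pa,fa,\mathrm{can})$ and $\pi(a',b,u)=\operatorname{cofib}(u)$. Then $\mathcal A\xrightarrow{i}\mathcal L\xrightarrow{\pi}\mathcal B'$ is exact.*

*Proof.* Clearly $\pi i=0$. We omit $u$ from the notation. Embed $\mathcal L$ in the lax pullback of the ind-categories. There, colimits are computed componentwise, and

$$\operatorname{map}\bigl((x',y),(z',w)\bigr)=\operatorname{map}(x',z')\times_{\operatorname{map}(gx',\,qw)}\operatorname{map}(y,w).$$

This formula shows that the objects of $\mathcal L$ are compact and that $\pi$ induces bijections $[x,(0,q_*z)]\cong[\pi x,z]$. Together with (4), it shows that $i$ is fully faithful.

Fix $b\in\mathcal B$. Write $(0,\operatorname{fib}(b\to q_*qb))\in\operatorname{Ind}\mathcal A$ as a filtered colimit of objects $a_\alpha\in\mathcal A$. The objects $y_\alpha=(0,b)/ia_\alpha$ of $\mathcal L$ have colimit $(0,q_*qb)$. Hence $\operatorname{colim}_\alpha[x,y_\alpha]\cong[\pi x,qb]$ for $x\in\mathcal L$, and this vanishes for $x\in\langle i\mathcal A\rangle$. By the Lemma, $\pi$ induces bijections

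$$[x,(0,b)]_{\mathcal L/\mathcal A}\cong[\pi x,qb].$$

As in Step 2 of §4, the objects $pa$ generate $\mathcal A'$ and the objects $qb$ generate $\mathcal B'$. The fibre sequences $(0,b)\to(a',b)\to(a',0)$ show that $\mathcal L$ is generated by the objects $(0,b)$ and $(pa,0)$. They also show that $(pa,0)\simeq\Sigma(0,fa)$ in $\mathcal L/\mathcal A$. So the objects $(0,b)$ generate $\mathcal L/\mathcal A$, and (G) completes the proof. ∎
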